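\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Sharp interface limit past singularities for a stochastic\\ mass conserving Allen-Cahn equation}
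\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the mass conserving Allen-Cahn equation with Golovaty's multiplier in a bounded convex domain, driven by an unmollified white noise so that its mass is a Brownian motion. We prove that, along subsequences, the solutions converge to distributional solutions of the stochastic volume preserving mean curvature flow of Funaki and Yokoyama. This holds in every dimension, for initial sets of finite perimeter, and through all singularities and contacts with the boundary, as long as both phases are present and the total area exceeds an explicit multiple of the noise strength. The flow had been constructed only locally in time for convex plane curves. We also prove that the diffuse energy converges to the area of the limit interface. In the deterministic theory of distributional solutions this is a hypothesis; here it is a consequence of the noise. The limit has a square integrable second fundamental form, and it coincides with the classical solution while the latter exists. The proof rests on an exact identity which makes the diffuse energy a supermartingale.
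\end{abstract}

\section{Introduction and main results}

We begin with the phase field equation and the random motion of hypersurfaces expected in its limit. This motion is nonlocal, does not preserve inclusions, and develops singularities. We therefore formulate it for sets of finite perimeter and study the limit by energy estimates. The main work is to control the It\^o correction to the energy, which is a priori of order $\e^{-2}$, and to show that no area is lost in the limit.

\subsection{The stochastic equation and its background}

Let $D\subset\R^n$, $n\ge2$, be a bounded convex domain with smooth boundary and outward normal $\nu$. The reaction term is $f=-F'$, where $F=\frac12g^2$ and
\begin{equation}\label{eq:g}
g\in C^\infty([-1,1]),\qquad g(\pm1)=0,\qquad g''<0 .
\end{equation}
The standard example $f(u)=u-u^3$ corresponds to $g(u)=(1-u^2)/\sqrt2$. Set
\[
c_0=\Big(\int_{-1}^1g(s)\,ds\Big)^{-1},\qquad k(u)=-1+2c_0\int_{-1}^ug(s)\,ds .
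\]
The function $k$ is an increasing homeomorphism of $[-1,1]$, and $k(u)$ serves as the mass density. Given $\alpha>0$ and a standard Brownian motion $w$, we look for a function $u^\e(t,x)\in(-1,1)$ and a real semimartingale $\xi^\e(t)$, with $\xi^\e(0)=0$, such that
\begin{equation}\label{eq:1}
\left\{
\begin{aligned}
&du^\e=\big(\De u^\e+\e^{-2}f(u^\e)\big)dt+\e^{-1}g(u^\e)\circ d\xi^\e&&\text{in }D,\\
&\partial_\nu u^\e=0&&\text{on }\partial D,\\
&\frac1{|D|}\int_Dk(u^\e(t))\,dx=\frac1{|D|}\int_Dk(u^\e(0))\,dx+\alpha w(t).
\end{aligned}
\right.
\end{equation}
Here $\circ$ is the Stratonovich product, and $\xi^\e$ is the Lagrange multiplier of the last line. The energy and the diffuse area are
\[
\cE^\e(t)=c_0\int_D\Big(\frac\e2|\na u^\e|^2+\frac1\e F(u^\e)\Big)dx,\qquad
P^\e(t)=\frac{2c_0}\e\int_DF(u^\e)\,dx .
\]

There are two classical ways to make the Allen-Cahn equation conservative. Rubinstein and Sternberg \cite{RS} use a multiplier which is constant in space and conserve $\int u$; for its sharp interface limit see Chen et al.\ \cite{CHL}. Golovaty \cite{Go} lets the multiplier act through $g(u)$ and conserves $\int k(u)$. This is \eqref{eq:1} with $\alpha=0$, and its limit is studied by Takasao \cite{Ta1} and by Kroemer and Laux \cite{KL}. Both models lead to the volume preserving mean curvature flow.

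Funaki and Yokoyama \cite{FY} added a noise to the first model, so that the mass follows a smooth approximation of $\alpha w$. Their proof is by asymptotic expansion. It requires the derivatives of the noise to diverge more slowly than a power of $\log\log|\log\e|$, and the limit interface to be smooth. Equation \eqref{eq:1} imposes the same law for the mass on the second model, with no smoothing of the noise.

\subsection{Limit dynamics and related results}

Let $U_t\subset D$ be the region of the phase $+1$ and $\ga_t$ its boundary in $D$. We denote by $\n$ the unit normal pointing into $U_t$, by $\kappa=\dv\n$ the sum of the principal curvatures, and by $\bar\kappa$ the average of $\kappa$ over $\ga_t$. The law derived in \cite{FY} for the velocity $V$ in the direction $-\n$ is
\begin{equation}\label{eq:2}
V=\kappa-\bar\kappa+\si_t\circ\dot w(t),\qquad \si_t=\frac a{|\ga_t|},\qquad a=\frac{\alpha|D|}2 .
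\end{equation}
The existence and stability of a smooth solution of \eqref{eq:2} are hypotheses of the main theorem of \cite{FY}. They are verified there for $n=2$, locally in time and while the curve is convex. Even for $\alpha=0$ an embedded solution can run into itself \cite{MS}, so a theory for general interfaces needs weak solutions.

For $\alpha=0$, distributional solutions in the sense of Luckhaus and Sturzenhecker \cite{LuS} were obtained by Mugnai et al.\ \cite{MSS} and by Laux and Simon \cite{LaS}. These results assume that the approximate energies converge to the perimeter of the limit. Without that assumption, Takasao \cite{Ta1,Ta2} constructed varifold solutions, which may carry multiplicities. For \eqref{eq:2} the distinction affects the equation itself, because hidden area would change the coefficient $\si_t$.

Without the constraint, the stochastic limit was obtained for short times and mollified noise by Funaki \cite{F99} and Weber \cite{We}, and recently for space dependent noise by Xu and Zhou \cite{XZ}. Lions and Souganidis \cite{LS} pass the singularities by means of viscosity solutions, which rely on the inclusion principle. Yip \cite{Y} and R\"oger and Weber \cite{RW} proved tightness, with limits of finite perimeter, for approximations with transport noise. Global martingale solutions are known for graphs \cite{HRR,DHR,WZ}. To our knowledge, no solution of \eqref{eq:2} has been constructed past singularities.

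\subsection{Statement of the main results}

For a set $U_t$ of finite perimeter we write $\chi_t=1_{U_t}$. From now on $\ga_t$ is its reduced boundary in $D$, $\n=\na\chi_t/|\na\chi_t|$, and integrals over $\ga_t$ are taken with respect to $\mathcal H^{n-1}$.

\begin{defn}\label{def:weak}
Let $w$ be a Brownian motion and $\tau$ a finite stopping time for some filtration. An adapted family $(U_t)_{t\le\tau}$ is a weak solution of \eqref{eq:2} if the following hold a.s.

{\rm(a)} $\chi\in C([0,\tau],L^1(D))$ and $0<\inf_t|\ga_t|\le\sup_t|\ga_t|<\infty$.

{\rm(b)} There is $\kappa$ with $\int_0^\tau\!\int_{\ga_t}\kappa^2dt<\infty$ such that, for a.e.\ $t$ and all $X\in C^1(\bar D,\R^n)$ tangent to $\partial D$,
\begin{equation}\label{eq:kappa}
\int_{\ga_t}(\dv X-\n\cdot DX\,\n)=\int_{\ga_t}\kappa\,X\cdot\n .
\end{equation}

{\rm(c)} For all $\phi\in C^1(\bar D)$ and $t\le\tau$, with $\si_s=a/|\ga_s|$,
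\begin{align}\label{eq:weak}
\int_{U_t}\phi\,dx-\int_{U_0}\phi\,dx
={}&\int_0^t\!\!\int_{\ga_s}\Big[\Big(1-\frac{\si_s^2}2\Big)(\kappa-\bar\kappa)\phi-\frac{\si_s^2}2\,\n\cdot\na\phi\Big]ds\\
&+\int_0^t\si_s\Big(\int_{\ga_s}\phi\Big)dw(s).\notag
\end{align}
\end{defn}

Equation \eqref{eq:weak} is the It\^o form of \eqref{eq:2}; see Section \ref{sec:heur}. With $\phi=1$ it gives $|U_t|=|U_0|+aw(t)$. Condition (b) includes, in weak form, a right angle between $\ga_t$ and $\partial D$.

Let $m$ be the standing wave, that is, the solution of $m'=g(m)$, $m(0)=0$.

\begin{assump}\label{ass}
The initial data are $u^\e(0)=m(z_0^\e/\e)$, where $z_0^\e\in C^\infty(\bar D)$ is non-random, $\partial_\nu z_0^\e=0$ and $|\na z_0^\e|\le1$. Moreover $\sup_\e\cE^\e(0)<\infty$ and $u^\e(0)\to2\cdot1_{U_0}-1$ in $L^1(D)$.
\end{assump}

Every set $U_0$ of finite perimeter admits such data, even with $\cE^\e(0)\to|\ga_0|$; see Remark \ref{rem:data}. We fix $P_*$ and $\delta>0$ such that
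\begin{equation}\label{eq:Pstar}
a\sqrt{1+n/8}<P_*<|\ga_0|,\qquad \delta<|U_0|<|D|-\delta .
\end{equation}
We put $\chi^\e=\frac12(1+k(u^\e))$ and
\[
\tau^\e=\inf\Big\{t\ge0:\ P^\e(t)\le P_*\ \text{ or }\int_D\chi^\e(t)\,dx\notin(\delta,|D|-\delta)\Big\}.
\]

\begin{thm}\label{thm:1}
Suppose that Assumption \ref{ass} and \eqref{eq:Pstar} hold. Every sequence $\e\downarrow0$ has a subsequence with the following property. On some probability space there are Brownian motions $w_\e$, the solutions $u^\e$ of \eqref{eq:1} driven by them, and a weak solution $(w,\tau,U)$ of \eqref{eq:2} starting from $U_0$, such that a.s.\ $w_\e\to w$ locally uniformly, $\tau^\e\to\tau$, and
\[
\sup_{t\ge0}\big\|u^\e(t\wedge\tau^\e)-(2\chi_{t\wedge\tau}-1)\big\|_{L^1(D)}\longrightarrow0 .
\]
In addition:

{\rm(i)} A.s.\ $\tau>0$, and either $|\ga_\tau|\le P_*$ or $|U_\tau|\in\{\delta,|D|-\delta\}$.

{\rm(ii)} No area is lost: $\int_0^{\tau\wedge\tau^\e}\big|\cE^\e(t)-|\ga_t|\big|\,dt\to0$ a.s.

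{\rm(iii)} For a.e.\ $t$, $\ga_t$ has a weak second fundamental form. That is, there is a symmetric matrix field $A$ with $A\n=0$, $\tr A=\kappa$ and
\begin{equation}\label{eq:A}
\int_{\ga_t}\phi A=\int_{\ga_t}(\kappa\phi\,\n-\na_{\ga}\phi)\otimes\n,\qquad\phi\in C_c^1(D),
\end{equation}
where $\na_\ga$ is the tangential gradient. For every $t\ge0$,
\begin{equation}\label{eq:ineq}
\EE\Big[|\ga_{t\wedge\tau}|+\int_0^{t\wedge\tau}\!\!\int_{\ga_s}\Big\{\Big(1-\frac{\si_s^2}2\Big)(\kappa-\bar\kappa)^2+\frac{\si_s^2}2|A|^2\Big\}ds\Big]\le\liminf_{\e\downarrow0}\cE^\e(0).
\end{equation}
\end{thm}

By (i), the evolution continues through collisions, pinching, disappearance of components and contact with $\partial D$, unless the total area or the volume of one phase has become small. The first alternative in (i) can often be excluded in advance. Let $c_D$ be the constant in the relative isoperimetric inequality
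\begin{equation}\label{eq:iso}
|\ga|\ge c_D\min(|U|,|D\setminus U|)^{(n-1)/n}.
\end{equation}
If $c_D\delta^{(n-1)/n}>P_*$, then $\tau$ is exactly the exit time of $|U_0|+aw$ from $(\delta,|D|-\delta)$. For small $\alpha$ one can take $\delta$ of order $\alpha^{n/(n-1)}$.

The second result identifies the limit in the smooth regime. It is pathwise and needs no condition on $\alpha$.

\begin{defn}\label{def:class}
Fix a sample path of $w$. Open sets $(U_t)_{t\le T}$ with $\ga_t=D\cap\partial U_t\ne\emptyset$ form a classical solution if $|U_t|=|U_0|+aw(t)$ and the following holds. The signed distance $d$ to $\ga_t$, positive in $U_t$, is continuous on $[0,T]\times\bar D$. There are $r_0,C_0>0$ and a continuous function $\zeta(t)$ with $\zeta(0)=0$ such that $|d|\ge r_0$ on $\partial D$, and on $\{|d|<r_0\}$
\[
d-\zeta\in C^{1,2},\qquad|\partial_t(d-\zeta)-\De d|\le C_0|d| .
\]
\end{defn}

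A smooth solution of \eqref{eq:2} inside $D$, as considered in \cite{FY}, has these properties with $d\zeta=-\bar\kappa\,dt+\si_t\circ dw$.

\begin{thm}\label{thm:2}
For almost every path $w$ the following holds. If a classical solution exists on $[0,T]$, Assumption \ref{ass} holds, and $z_0^\e\to d(0,\cdot)$ uniformly, then $u^\e\to\pm1$ as $\e\downarrow0$, uniformly on $\{\pm d\ge r\}\subset[0,T]\times\bar D$ for every $r>0$.
\end{thm}

Section 2 explains the mechanism and rewrites \eqref{eq:1} for an approximate distance function. Section 3 contains the estimates that are uniform in $\e$. Theorem \ref{thm:1} is proved in Section 4 and Theorem \ref{thm:2} in Section 5.

\begin{rem}
Three questions remain open here. We do not prove uniqueness after the first singularity. We do not continue the weak solution once its area falls below $a\sqrt{1+n/8}$, and we do not claim that this constant is optimal. Finally, Theorem \ref{thm:1} concerns the limit flow of \cite{FY} but not their diffuse equation: Proposition \ref{prop:energy} uses Golovaty's form of the multiplier, and we have no analogue for the spatially constant one.
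\end{rem}

\section{The equation for the phase function}

\subsection{Heuristic argument}\label{sec:heur}

Nothing in this subsection is used in the proofs. Let $\ga_t$ be a smooth closed solution of \eqref{eq:2}. Under a displacement with $V=1$, the derivative of $\int_\ga\phi$ is $-\int_\ga(\n\cdot\na\phi+\kappa\phi)$ and that of $|\ga|^{-1}$ is $\bar\kappa|\ga|^{-1}$. Converting the Stratonovich integral in $d\int_{U_t}\phi=\int_{\ga_t}\phi V\,dt$ therefore gives \eqref{eq:weak}. The second derivative of the area under the same displacement is $\int_\ga(\kappa^2-|A|^2)$, so
\begin{equation}\label{eq:formal}
d|\ga_t|=-\int_{\ga_t}\Big\{\Big(1-\frac{\si_t^2}2\Big)(\kappa-\bar\kappa)^2+\frac{\si_t^2}2|A|^2\Big\}dt-a\bar\kappa\,dw .
\end{equation}
For graphs and constant intensity, formulas of this kind are used in \cite{HRR,DHR}. In \eqref{eq:formal}, the factor $|\ga_t|^{-1}$ in the noise turns $\kappa^2$ into $(\kappa-\bar\kappa)^2$, which is exactly what the constrained flow dissipates. We will see that this cancellation also holds for $\e>0$.

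Next, suppose that the diffuse area converges to a measure $\mu_t\ge|\na\chi_t|$. The limit equation should then have the form
\[
d\chi=\tfrac12\si^2\De\chi\,dt+\si\mu_t\,dw+(\text{a finite measure})\,dt .
\]
In It\^o's formula for $\int\chi^2$, the first two terms produce $\si^2\int(\mu_t^2-|\na\chi|^2)$. Since $\int\chi^2$ is bounded, these two infinite quantities must cancel. This is the reason why $\mu_t=|\na\chi_t|$.

\subsection{Change of variables and solvability}

For $\rho\in\R$ define
\[
b(\rho)=-g'(m(\rho)),\qquad\om(\rho)=c_0\,g(m(\rho))^2,\qquad\Theta(\rho)=\int_{-\infty}^\rho\om .
\]
Then $\om$ is a probability density with exponential tails, and $\Theta=\frac12(1+k(m))$. By \eqref{eq:g} we have $g'(-1)>0>g'(1)$, and hence
\begin{equation}\label{eq:profile}
\begin{gathered}
\om'=-2b\om,\qquad b'=-g''(m)g(m)>0,\qquad c\le b^2+b'\le C,\\
b(-\infty)<0<b(+\infty),\qquad\min(\Theta,1-\Theta)\le C\om .
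\end{gathered}
\end{equation}
The letters $c,C$ denote positive constants independent of $\e$.

Following Ilmanen \cite{Il}, we write $u^\e=m(z/\e)$. We abbreviate
\[
\om_\e=\e^{-1}\om(z/\e),\qquad b_\e=\e^{-1}b(z/\e),\qquad q=1-|\na z|^2,\qquad G=\De z+b_\e q .
\]
Primes on $\om_\e$ and $b_\e$ are derivatives in $z$. Integrals without a domain are over $D$, and we often drop the superscript $\e$. Then
\[
\chi^\e=\Theta(z/\e),\qquad P=\int\om_\e,\qquad\cE=\int\om_\e\Big(1-\frac q2\Big).
\]
Since $\De u^\e+\e^{-2}f(u^\e)=\e^{-1}g(u^\e)G$, the first line of \eqref{eq:1} becomes $dz=G\,dt+d\xi$. Thus, in terms of $y=z-\xi$ and $v(t)=\int\chi^\e(0)+aw(t)$, problem \eqref{eq:1} reads
\begin{equation}\label{eq:y}
\left\{
\begin{aligned}
&\partial_ty=\De y+\frac1\e\,b\Big(\frac{y+\xi}\e\Big)(1-|\na y|^2),\qquad\partial_\nu y=0,\qquad y(0)=z_0^\e,\\
&\int\Theta\Big(\frac{y(t)+\xi(t)}\e\Big)=v(t).
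\end{aligned}
\right.
\end{equation}

Let $\II\ge0$ be the second fundamental form of $\partial D$. If $z\in C^2(\bar D)$ and $\partial_\nu z=0$, tangential differentiation gives
\begin{equation}\label{eq:bdry}
\partial_\nu|\na z|^2=-2\,\II(\na z,\na z)\le0\quad\text{on }\partial D .
\end{equation}
Let $(S_\ell)_{\ell\ge0}$ be the Neumann heat semigroup of $D$. By \eqref{eq:bdry} and the maximum principle it satisfies the well-known gradient bound
\begin{equation}\label{eq:BE}
|\na S_\ell h|\le S_\ell|\na h| .
\end{equation}
This extends to $h\in BV(D)$ by strict approximation.

\begin{lem}\label{lem:exist}
For every locally H\"older continuous path $w$, \eqref{eq:y} has a unique solution as long as $0<v(t)<|D|$. The function $y$ is of class $C^{1,2}$ up to $\partial D$ and smooth in $x$ inside $D$, and $0\le q\le1$. For a Brownian motion $w$, the solution is adapted and $\xi$ is an It\^o process.
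\end{lem}

\begin{proof}
For $y\in C(\bar D)$ and $v\in(0,|D|)$ there is a unique number $\Xi(y,v)$ with $\int\Theta((y+\Xi)/\e)=v$. It is $1$-Lipschitz in $y$, and smooth by the implicit function theorem. After substituting $\xi=\Xi(y,v)$, \eqref{eq:y} is a semilinear equation whose nonlinearity is locally Lipschitz from $C^1(\bar D)$ to $C(\bar D)$. Picard iteration gives a unique local mild solution, and it is adapted. Since $v$ is H\"older continuous, Schauder estimates give the stated regularity. Differentiating the equation, we find
\[
\partial_tq=\De q+2|D^2y|^2-2b_\e\na y\cdot\na q-2b_\e'|\na y|^2q .
\]
Also $\partial_\nu q\ge0$ by \eqref{eq:bdry}, so $q\ge0$ by the maximum principle. The nonlinearity is therefore bounded, and the solution does not blow up. Finally, $y$ is $C^1$ in time with values in $C(\bar D)$, so It\^o's formula applies to $\xi=\Xi(y,v)$.
\end{proof}

As a consequence of $0\le q\le1$,
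\begin{equation}\label{eq:order}
|\na\chi^\e|\le\om_\e,\qquad\int|\na\chi^\e|\le\cE\le P\le2\cE .
\end{equation}

\begin{rem}\label{rem:data}
A set of finite perimeter can be approximated, in $L^1(D)$ and in perimeter, by smooth subsets of $\R^n$ whose boundaries meet $\partial D$ in $\mathcal H^{n-1}$-null sets \cite{Mo}. If $d$ is the signed distance of such a set, then $\int\e^{-1}\om(d/\e)$ tends to its perimeter in $D$ by the coarea formula. By \eqref{eq:BE}, $z_0^\e=S_\ell d$ is admissible in Assumption \ref{ass}. Taking $\ell=\ell(\e)$ small, using a diagonal sequence and \eqref{eq:order}, we get data with $\cE^\e(0)\to|\ga_0|$.
\end{rem}

\subsection{The It\^o form}

For a function $h$ on $D$ let $\bar h=P^{-1}\int\om_\e h$. Put
\begin{equation}\label{eq:L}
\si=\frac aP,\qquad N=\De z+2b_\e q,\qquad L=G-\frac{\si^2}2N .
\end{equation}
Since $N=2G-\De z=G+b_\e q$, we also have
\begin{equation}\label{eq:L2}
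L=(1-\si^2)G+\frac{\si^2}2\De z=\Big(1-\frac{\si^2}2\Big)G-\frac{\si^2}2b_\e q .
\end{equation}

\begin{lem}\label{lem:ito}
We have $d\xi=\si\,dw-\bar L\,dt$ and
\begin{equation}\label{eq:chi}
d\chi^\e=\frac{\si^2}2\De\chi^\e\,dt+\om_\e(L-\bar L)\,dt+\si\om_\e\,dw .
\end{equation}
\end{lem}

\begin{proof}
Write $d\xi=s\,dw+\lambda\,dt$. From $\De\chi^\e=\om_\e'(1-q)+\om_\e\De z$ and $\om_\e'=-2b_\e\om_\e$ we get $\om_\e'=\De\chi^\e-\om_\e N$. It\^o's formula then gives
\[
d\chi^\e=\frac{s^2}2\De\chi^\e\,dt+\om_\e\Big(G-\frac{s^2}2N+\lambda\Big)dt+s\,\om_\e\,dw .
\]
The integral of this over $D$ equals $a\,dw$. Hence $s=\si$ and $\lambda=-\bar L$.
\end{proof}

\section{The energy and uniform estimates}

In this section $\e$ is small. Then $P^\e(0)>P_*$ and $\tau^\e>0$, by \eqref{eq:Pstar}, \eqref{eq:order} and the lower semicontinuity of the perimeter. On $[0,\tau^\e]$ we have
\begin{equation}\label{eq:sigma}
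\si^2\le\frac{a^2}{P_*^2}<\frac8{n+8}\le\frac45 .
\end{equation}

\subsection{A weighted Bochner identity}

The next identity is the diffuse counterpart of the second variation of area. Bochner's formula was used in a related way for stable stationary solutions by Sternberg and Zumbrun \cite{SZ} and Tonegawa \cite{To}. Here $z$ need not solve any equation.

\begin{lem}\label{lem:bochner}
Let $z\in C^2(\bar D)\cap C^3(D)$ with $\partial_\nu z=0$, and let $\varphi\in C^2(\R)$. With $\varphi$ and its derivatives evaluated at $z$,
\begin{align*}
\int\varphi''\Big(1-\frac q2\Big)={}&\int\Big[\varphi\big((\De z)^2-|D^2z|^2\big)-\frac32\varphi'q\,\De z+\frac12\varphi''q^2\Big]\\
&-\int_{\partial D}\varphi\,\II(\na z,\na z).
\end{align*}
\end{lem}

\begin{proof}
The field $Y=\De z\,\na z+\frac12\na q$ satisfies $\dv Y=(\De z)^2-|D^2z|^2$. By \eqref{eq:bdry}, $Y\cdot\nu=\II(\na z,\na z)$. Therefore
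\[
\int\varphi\dv Y-\int_{\partial D}\varphi\,\II(\na z,\na z)
=-\int\varphi'\De z+\int\varphi'q\,\De z-\frac12\int\varphi'\na z\cdot\na q .
\]
Two more integrations by parts give
\[
-\int\varphi'\De z=\int\varphi''(1-q),\qquad
-\int\varphi'\na z\cdot\na q=\int q\big(\varphi'\De z+\varphi''(1-q)\big).
\]
So the right hand side equals $\int\varphi''(1-\frac q2-\frac{q^2}2)+\frac32\int\varphi'q\,\De z$, as claimed.
\end{proof}

\subsection{The energy identity}

Let $\cB=\int_{\partial D}\om_\e\,\II(\na z,\na z)\ge0$. For $X\in\R$ and a symmetric matrix $Y$, define the quadratic form
\[
\mathfrak q_\si(X,Y)=(1-\si^2)X^2+\frac{\si^2}2\big(X\tr Y+|Y|^2\big).
\]

\begin{prop}\label{prop:energy}
We have $d\cE=-\cR\,dt-a\bar G\,dw$, where
\[
\cR=\int\om_\e\,\mathfrak q_\si(G-\bar G,D^2z)+\frac{\si^2}2\Big(\int\om_\e b_\e'q^2+\cB\Big).
\]
On $[0,\tau^\e]$ we have $\mathfrak q_\si(X,Y)\ge c\,(X^2+\si^2|Y|^2)$. Consequently, for $t\ge0$ and $K>0$,
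\begin{equation}\label{eq:super}
\EE\Big[\cE(t\wedge\tau^\e)+\int_0^{t\wedge\tau^\e}\cR\,ds\Big]\le\cE(0),\qquad
\PP\Big(\sup_{t\le\tau^\e}\cE(t)\ge K\Big)\le\frac{\cE(0)}K .
\end{equation}
\end{prop}

\begin{proof}
Regard $\cE=\frac12\int\om_\e(1+|\na z|^2)$ as a functional of $z$. Its first variation in a direction $h$ is
\[
\int\Big(\frac12\om_\e'q-\om_\e\De z\Big)h=-\int\om_\e Gh .
\]
Its second derivative in the direction of constants is $\cE''=\int\om_\e''(1-\frac q2)$. We apply Lemma \ref{lem:bochner} with $\varphi=\om_\e$. Since $\om_\e'=-2b_\e\om_\e$ and $\om_\e''=(4b_\e^2-2b_\e')\om_\e$, and since
\[
(\De z)^2+3b_\e q\,\De z+2b_\e^2q^2=GN,
\]
we obtain
\[
\cE''=\int\om_\e\big(GN-|D^2z|^2-b_\e'q^2\big)-\cB .
\]
By Lemma \ref{lem:ito}, $dz=(G-\bar L)dt+\si\,dw$. It\^o's formula gives
\begin{align*}
d\cE&=-\int\om_\e G(G-\bar L)\,dt+\frac{\si^2}2\cE''dt-a\bar G\,dw\\
&=-\int\om_\e G(L-\bar L)\,dt-\frac{\si^2}2\Big(\int\om_\e\big(|D^2z|^2+b_\e'q^2\big)+\cB\Big)dt-a\bar G\,dw .
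\end{align*}
By \eqref{eq:L2},
\[
\int\om_\e G(L-\bar L)=\int\om_\e(G-\bar G)L=\int\om_\e\Big[(1-\si^2)(G-\bar G)^2+\frac{\si^2}2(G-\bar G)\De z\Big].
\]
This proves the identity.

Let $\si_*=a/P_*$ and $Z=\si|Y|$. Since $|\tr Y|\le\sqrt n|Y|$, for $\si\le\si_*$ we have
\[
\mathfrak q_\si(X,Y)\ge(1-\si_*^2)X^2-\frac{\si_*\sqrt n}2|X|Z+\frac12Z^2 .
\]
This form is positive definite when $n\si_*^2<8(1-\si_*^2)$, which is \eqref{eq:sigma}. Thus $\cR\ge0$, and $\cE+\int_0^\cdot\cR$ stopped at $\tau^\e$ is a nonnegative local martingale. It is therefore a supermartingale, which gives \eqref{eq:super}.
\end{proof}

Set
\[
\cQ=\int\om_\e\big(|D^2z|^2+\e^{-2}q^2\big)+\cB,\qquad
\La^\e(t)=t+\sup_{s\le t}P(s)+\int_0^t\cQ\,ds,
\]
and $\La^\e=\La^\e(\tau^\e)$. Since $|b_\e|\le C/\e$, on $[0,\tau^\e]$ we have
\begin{equation}\label{eq:GL}
\int\om_\e\big(G^2+\bar G^2+L^2+\bar L^2\big)\le C\cQ .
\end{equation}

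\begin{lem}\label{lem:tight}
$\lim_{K\to\infty}\limsup_{\e\downarrow0}\PP(\La^\e\ge K)=0$.
\end{lem}

\begin{proof}
The time $\tau^\e$ is at most the exit time of $aw$ from $(-|D|,|D|)$. By \eqref{eq:order} and \eqref{eq:super}, it suffices to show that $\cQ\le C_K\cR$ whenever $t\le\tau^\e$, $P\le K$ and $\e\le\e_K$. In this situation $\si\ge a/K$, so
\begin{equation}\label{eq:RK}
\int\om_\e\big((G-\bar G)^2+|D^2z|^2+b_\e'q^2\big)+\cB\le C_K\cR .
\end{equation}

We need a bound on $\bar G$. For $|s|\le1$, \eqref{eq:profile} gives $|\Theta(\rho)-1_{\{\rho>s\}}|\le C\om(\rho)$. Hence the volume of $\{z>\e s\}$ differs from $\int\chi^\e$ by at most $C\e K\le\delta/2$. By the coarea formula, $|\na z|\le1$ and \eqref{eq:iso}, it follows that $\int_{\{|z|\le\e\}}\om_\e\ge c$. On the set $\{|z|\le\e\}$ we have $b_\e^2\le Cb_\e'$. Now square the identity
\[
\bar G=-(G-\bar G)+\De z+b_\e q
\]
and integrate it against $\om_\e$ over this set. By \eqref{eq:RK} we get $\bar G^2\le C_K\cR$. The same identity, used on all of $D$, then gives $\int\om_\e b_\e^2q^2\le C_K\cR$. Since $\e^{-2}\le C(b_\e^2+b_\e')$, the proof is complete.
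\end{proof}

For $K>\sup_\e P^\e(0)$ we localize with
\[
\tau_K=\tau^\e\wedge\inf\{t:\La^\e(t)\ge K\}.
\]

\subsection{Estimate for the discrepancy}

Lemma \ref{lem:tight} shows that the term $b_\e q$ in \eqref{eq:L2} stays bounded in $L^2(\om_\e dx\,dt)$. To identify the It\^o correction in the limit, we must show that it vanishes.

\begin{lem}\label{lem:disc}
$Z^\e:=\e^{-1}\int_0^{\tau^\e}\!\int\om_\e q\,dt$ tends to $0$ in probability.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\psi\in C^1(\R)$ satisfy $|\psi|+|\psi'|\le C\om$, and put $\varphi(z)=\psi(z/\e)$. Then $|\varphi|\le C\e\om_\e$ and $|\varphi'|\le C\om_\e$. Writing $1=q+|\na z|^2$ and integrating by parts,
\begin{equation}\label{eq:phi1}
\Big|\int\varphi'\Big|=\Big|\int\varphi'q-\int\varphi\,\De z\Big|\le C_\psi\,\e\sqrt{P\cQ}.
\end{equation}
Let $h$ be bounded and continuous on $\R$. By \eqref{eq:profile} we may take for $\psi$ the primitive of $(h-\int_\R h\om)\,\om$ which vanishes at $\pm\infty$. This gives
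\begin{equation}\label{eq:equi}
\Big|\int h(z/\e)\,\om_\e-P\int_\R h\om\,d\rho\Big|\le C_h\,\e\sqrt{P\cQ}.
\end{equation}

\emph{Step 2.} Now let $\psi\in C_c^\infty(\R)$. By It\^o's formula and an integration by parts,
\[
d\int\varphi=\Big[\Big(\frac{\si^2}2-1\Big)\int\varphi''+\int(\varphi''+b_\e\varphi')q-\bar L\int\varphi'\Big]dt+\si\Big(\int\varphi'\Big)dw .
\]
Lemma \ref{lem:bochner} gives $\int\varphi''=\frac12\int\varphi''q+O(\e\cQ)$. By \eqref{eq:GL} and \eqref{eq:phi1}, $\bar L\int\varphi'=O(\e\cQ)$. Also $\int\varphi=O(\e P)$. Taking expectations, we find
\begin{equation}\label{eq:test}
\Big|\EE\int_0^{\tau_K}\!\!\int\e^{-2}(\vartheta\psi''+b\psi')(z/\e)\,q\,dt\Big|\le C_{K,\psi}\,\e,
\qquad\vartheta=\frac12+\frac{\si^2}4 .
\end{equation}

\emph{Step 3.} By \eqref{eq:sigma}, $\frac12\le\vartheta\le\frac7{10}$. For $\psi_0=\om^{2/3}$, \eqref{eq:profile} gives
\[
\vartheta\psi_0''+b\psi_0'=-\frac43\Big[\Big(1-\frac43\vartheta\Big)b^2+\vartheta b'\Big]\psi_0\le-c\,\om .
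\]
Let $\psi$ be $\psi_0$ times a cut-off which equals $1$ on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and is bounded in $C^2$ uniformly in $R$. Then, for all $\vartheta$ in this range,
\[
\vartheta\psi''+b\psi'\le(-c+h_R)\,\om,
\]
where $h_R$ is bounded, continuous, and $0\le h_R\le C\om^{-1/3}1_{\{|\rho|\ge R-1\}}$. By \eqref{eq:test} and Schwarz's inequality,
\[
\frac c\e\,\EE\int_0^{\tau_K}\!\!\int\om_\e q\,dt\le C_{K,R}\,\e+\EE\int_0^{\tau_K}\cQ^{1/2}\Big(\int h_R(z/\e)^2\om_\e\Big)^{1/2}dt .
\]
By \eqref{eq:equi}, the upper limit of the right hand side as $\e\downarrow0$ is at most $C_K(\int_{|\rho|\ge R-1}\om^{1/3}d\rho)^{1/2}$. We let $R\to\infty$, and then $K\to\infty$ using Lemma \ref{lem:tight}.
\end{proof}

\subsection{Estimate for the hidden area}

The next lemma makes the second observation of Section \ref{sec:heur} precise. Its constant depends neither on $\e$ nor on $\ell$.

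\begin{lem}\label{lem:hidden}
For every convex $\beta\in C^2([0,1])$ and every $\ell>0$,
\[
\EE\int_0^{\tau_K}\!\!\int\beta''(S_\ell\chi^\e)\big(S_\ell\om_\e-|\na S_\ell\chi^\e|\big)^2dt\le C_K\|\beta'\|_\infty .
\]
\end{lem}

\begin{proof}
Write $X=S_\ell\chi^\e\in[0,1]$ and $j=\om_\e(L-\bar L)$. We apply $S_\ell$ to \eqref{eq:chi}. It commutes with $\De$ because $\partial_\nu\chi^\e=0$. It\^o's formula gives
\begin{align*}
d\int\beta(X)={}&\frac{\si^2}2\int\beta''(X)\big((S_\ell\om_\e)^2-|\na X|^2\big)dt\\
&+\int\beta'(X)S_\ell j\,dt+\si\Big(\int\beta'(X)S_\ell\om_\e\Big)dw .
\end{align*}
The increment of the left hand side is at most $|D|\,\|\beta'\|_\infty$. The stochastic integral has a bounded integrand. By \eqref{eq:GL}, $\|S_\ell j\|_{L^1}\le\|j\|_{L^1}\le C\sqrt{P\cQ}$, and the integral of this over $[0,\tau_K]$ is at most $C_K$.

By \eqref{eq:BE} and \eqref{eq:order}, $|\na X|\le S_\ell\om_\e$. Hence $(S_\ell\om_\e)^2-|\na X|^2\ge(S_\ell\om_\e-|\na X|)^2$. Since $\si\ge a/K$ on $[0,\tau_K]$, the lemma follows by taking expectations.
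\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\subsection{Tightness}

Fix a sequence $\e\downarrow0$. Up to $\tau_K$, the process $\chi^\e$ stays in a bounded subset of $BV(D)$, which is relatively compact in $L^1(D)$. For $\phi\in C^1(\bar D)$, \eqref{eq:chi} gives
\begin{equation}\label{eq:weak-e}
d\int\chi^\e\phi=\int\om_\e\Big[(L-\bar L)\phi-\frac{\si^2}2\na z\cdot\na\phi\Big]dt+\si\Big(\int\om_\e\phi\Big)dw .
\end{equation}
The drift is bounded in $L^2(0,\tau_K)$ by a constant, and the diffusion coefficient is at most $a\|\phi\|_\infty$. So these real processes, stopped at $\tau_K$, are tight in $C(\R_+)$. On a compact subset of $L^1(D)$ the functionals $\int\chi\phi$ generate the norm topology. Together with Lemma \ref{lem:tight}, this shows that $\chi^\e(\cdot\wedge\tau^\e)$ is tight in $C(\R_+,L^1(D))$.

The measure $\mu^\e=1_{\{t\le\tau^\e\}}\om_\e\,dx\,dt$ is carried by $[0,\La^\e]\times\bar D$ and has mass at most $(\La^\e)^2$. Hence these random measures are tight as well. By Skorohod's theorem and Lemma \ref{lem:disc}, we may pass to a subsequence and change the probability space so that a.s.
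\[
\big(w_\e,\ \chi^\e(\cdot\wedge\tau^\e),\ \tau^\e,\ \La^\e,\ Z^\e,\ \mu^\e\big)\longrightarrow(w,\chi,\tau,\La,0,\mu).
\]
All components on the left are measurable functions of the first one. They are therefore still given by the solution of \eqref{eq:y} driven by $w_\e$.

We use the usual augmentation of the filtration generated by $(w(t),\chi_t,t\wedge\tau)$. The independence of the increments of $w_\e$ from the past is preserved in the limit. So $w$ is a Brownian motion for this filtration, and $\tau$ is a stopping time.

By \eqref{eq:profile}, $\int\chi^\e(1-\chi^\e)\le C\e P$. Thus $\chi_t=1_{U_t}$ for a set $U_t$. Since $k^{-1}$ is uniformly continuous, $u^\e$ converges as stated. By \eqref{eq:order} and lower semicontinuity, $|\ga_t|\le\La$ and $|\ga_\tau|\le\liminf P^\e(\tau^\e)$. This gives the alternative in (i), and $\tau>0$ follows from \eqref{eq:Pstar}. Since $\delta\le|U_t|\le|D|-\delta$, \eqref{eq:iso} gives the lower bound in Definition \ref{def:weak}(a).

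\subsection{Convergence of the area}

\begin{prop}\label{prop:area}
A.s.\ $\mu=1_{\{t\le\tau\}}|\na\chi_t|\,dt$. In particular, $\mu$ does not charge $\R_+\times\partial D$.
\end{prop}

\begin{proof}
We have $\mu=1_{\{t\le\tau\}}\mu_t\,dt$ for some measures $\mu_t$ on $\bar D$ of mass at most $\La$. For $t<\tau$ and $0\le\phi\in C(\bar D)$, lower semicontinuity gives
\begin{equation}\label{eq:lsc}
\int_{\ga_t}\phi\le\liminf_{\e\downarrow0}\int\om_\e(t)\,\phi .
\end{equation}
By Fatou's lemma, $\pi_t:=\mu_t-|\na\chi_t|$ is a nonnegative measure for a.e.\ $t<\tau$.

Fix $\ell>0$. The kernel of $S_\ell$ is smooth on $\bar D\times\bar D$. Hence $S_\ell\chi^\e(\cdot\wedge\tau^\e)\to S_\ell\chi$ in $C(\R_+,C^1(\bar D))$, and $1_{\{t\le\tau^\e\}}S_\ell\om_\e\to1_{\{t\le\tau\}}S_\ell\mu_t$ weakly in $L^2(dx\,dt)$. By \eqref{eq:BE},
\[
0\le S_\ell\pi_t\le S_\ell\mu_t-|\na S_\ell\chi_t| .
\]
On $\{\La<K\}$ we have $\tau_K=\tau^\e$ for small $\e$. Lemma \ref{lem:hidden}, weak lower semicontinuity and Fatou's lemma therefore give
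\begin{equation}\label{eq:pi}
\EE\Big[1_{\{\La<K\}}\int_0^\tau\!\!\int\beta''(S_\ell\chi_t)(S_\ell\pi_t)^2dt\Big]\le C_K\|\beta'\|_\infty .
\end{equation}

First take $\beta(s)=s^2/2$ and let $\ell\downarrow0$ along a sequence. By Fatou's lemma, a.s.\ on $\{\La<K\}$ the functions $S_\ell\pi$ have a subsequence bounded in $L^2(dx\,dt)$. They converge to $\pi_t\,dt$ as measures on $[0,\tau]\times\bar D$. Hence this measure has a density $\pi\in L^2(dx\,dt)$, and so $S_\ell\pi\to\pi$ strongly in $L^2$.

Next, given $\eta>0$, choose $\beta$ with
\[
0\le\beta''\le1,\qquad\beta''(0)=\beta''(1)=1,\qquad\|\beta'\|_\infty\le\eta .
\]
Because $\chi$ takes only the values $0$ and $1$, $\beta''(S_\ell\chi)\to1$ in measure as $\ell\downarrow0$. So \eqref{eq:pi} yields $\EE[1_{\{\La<K\}}\|\pi\|_{L^2}^2]\le C_K\eta$. Since $\eta$ and $K$ are arbitrary, $\pi=0$ a.s.
\end{proof}

From now on, functions of time are extended by zero after $\tau^\e$ or $\tau$, and we write $\si^\e=a/P^\e$. For $\phi\ge0$, Proposition \ref{prop:area} shows that the time integral of $\int\om_\e\phi$ converges to that of $\int_{\ga_t}\phi$. Combined with \eqref{eq:lsc} and the uniform bound on $P^\e$, this gives, a.s.,
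\begin{equation}\label{eq:strong}
\int\om_\e\phi\to\int_{\ga_t}\phi,\qquad\si^\e\to\si_t\qquad\text{in }L^p(dt),\quad p<\infty,
\end{equation}
for every $\phi\in C(\bar D)$. Since $\int_0^{\tau^\e}|P^\e-\cE^\e|\,dt=\e Z^\e/2$, assertion (ii) follows.

\subsection{The curvature of the limit}

In this subsection we fix a sample point. Let $X(t,x)$ be continuous with $|X|\le1$ and compact support in $\R_+\times D$. Since $|\na z|\le1$ and $\om_\e\na z=\na\chi^\e$, Proposition \ref{prop:area} gives
\[
\limsup_{\e\downarrow0}\int|\na z-X|^2d\mu^\e\le\int(1-2X\cdot\n+|X|^2)\,d\mu=\int|\n-X|^2d\mu .
\]
The right hand side can be made arbitrarily small by the choice of $X$. This has the following standard consequence; compare Hutchinson \cite{Hu}. If $\int|h^\e|^2d\mu^\e$ is bounded, then along a subsequence $h^\e\mu^\e\to h\mu$ weakly, with $h\in L^2(\mu)$. Moreover,
\begin{equation}\label{eq:pair}
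\int h^\e\,\Phi(t,x,\na z)\,d\mu^\e\longrightarrow\int h\,\Phi(t,x,\n)\,d\mu
\end{equation}
for every continuous $\Phi$ which is Lipschitz in its last variable on the unit ball. To see this, replace $\na z$ and $\n$ by $X$ and use Schwarz's inequality.

Since $\La^\e$ is bounded, this applies to $G$ and to $D^2z$. Call the limits $\kappa$ and $A$. For a vector field $X$ tangent to $\partial D$, integration by parts gives
\[
\int\om_\e\Big[\Big(1-\frac q2\Big)\dv X-\na z\cdot DX\,\na z\Big]=\int\om_\e G\,X\cdot\na z .
\]
We multiply by a continuous function of $t$, integrate, and use \eqref{eq:pair} and $Z^\e\to0$. Letting $X$ run through a countable dense set, we obtain \eqref{eq:kappa} for a.e.\ $t$. This identity determines $\kappa$, measurably in $\chi_t$. So no further subsequence was needed, and Definition \ref{def:weak}(b) holds.

Since $G-\De z=b_\e q$ and $Z^\e\to0$, we have $\tr A=\kappa$. For the same reason
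\[
2\om_\e D^2z\,\na z=-\na(\om_\e q)+\om_\e'q\,\na z
\]
tends to zero in the sense of distributions, so $A\n=0$. For $\phi\in C_c^1(D)$, with subscripts denoting derivatives and with summation over $j$,
\[
\int\om_\e\big(|\na z|^2\delta_{ij}-z_iz_j\big)\partial_j(\phi z_l)=\int\om_\e\,\phi z_l\,(z_i\De z-z_{ij}z_j).
\]
By \eqref{eq:pair}, the limit of this identity is \eqref{eq:A}. It determines $A$ uniquely.

\subsection{The limit equation and the energy inequality}

For $\phi\in C^1(\bar D)$, the functions $\int\om_\e G\phi$ and $\int\om_\e\na z\cdot\na\phi$ of $t$ are bounded in $L^2(dt)$. By \eqref{eq:pair} they converge weakly to $\int_{\ga_t}\kappa\phi$ and $\int_{\ga_t}\n\cdot\na\phi$. By \eqref{eq:strong}, also $\bar G\to\bar\kappa$ weakly in $L^2(dt)$. The last expression in \eqref{eq:L2} shows that
\[
\int_0^{\tau^\e}\Big|\int\om_\e(L-\bar L)\phi-\Big(1-\frac{(\si^\e)^2}2\Big)\int\om_\e(G-\bar G)\phi\Big|\,dt\le C\|\phi\|_\infty Z^\e .
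\]
Using \eqref{eq:strong} again, we conclude that the integrated drift in \eqref{eq:weak-e} converges a.s.\ to that in \eqref{eq:weak}.

For the stochastic integrals we use \cite[Lemma 2.1]{DGT}. It states that if Brownian motions converge uniformly in probability, and adapted integrands converge in $L^2(0,T)$ in probability, then the It\^o integrals converge in $L^2(0,T)$ in probability. Its hypotheses hold by \eqref{eq:strong}. Hence \eqref{eq:weak} holds for a.e.\ $t$, and then for all $t$ by continuity. Thus $U$ is a weak solution.

It remains to prove \eqref{eq:ineq}. Let $h^\e=(G-\bar G,D^2z)$ and $h=(\kappa-\bar\kappa,A)$, so that $h^\e\mu^\e\to h\mu$. The form $\mathfrak q_{\si^\e}$ is nonnegative. Hence, for every continuous $\tilde h$,
\[
\mathfrak q_{\si^\e}(h^\e)\ge\mathfrak q_{\si^\e}(h^\e)-\mathfrak q_{\si^\e}(h^\e-\tilde h).
\]
The right hand side is affine in $h^\e$, so by \eqref{eq:strong} its integral against $\mu^\e$ converges. Letting $\tilde h\to h$ in $L^2(\mu)$ afterwards, we get
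\[
\liminf_{\e\downarrow0}\int_0^{t\wedge\tau^\e}\cR\,ds\ge\int_0^{t\wedge\tau}\!\!\int_{\ga_s}\mathfrak q_{\si_s}(\kappa-\bar\kappa,A)\,ds .
\]
Because $\int_\ga(\kappa-\bar\kappa)\tr A=\int_\ga(\kappa-\bar\kappa)^2$, the right hand side is the double integral in \eqref{eq:ineq}. Now \eqref{eq:ineq} follows from \eqref{eq:super}, \eqref{eq:order} and Fatou's lemma. This completes the proof of Theorem \ref{thm:1}. \qed

\section{Comparison with classical solutions of the limit dynamics}

Solutions of \eqref{eq:1} are not ordered. However, once $\xi$ is regarded as given, the first line of \eqref{eq:y} obeys the maximum principle. We combine this with barriers built from a truncated distance function, as in Evans et al.\ \cite{ESS}, and control $\xi$ through the constraint on the mass.

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Step 1: the barriers.} Let $M=10C_0+2$ and $R(t)=re^{Mt}$, where $r>0$ is so small that $10R(T)<r_0$. Choose a smooth function $\tilde\zeta$ with $|\tilde\zeta-\zeta|\le r$ on $[0,T]$. Choose a smooth concave $\psi$ with $\psi(s)=s$ for $s\le0$ and $\psi$ constant on $[r,\infty)$. Since $\psi''=0$ wherever $\psi'=1$, compactness gives
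\begin{equation}\label{eq:psi}
|\psi''|\le r+C_r(1-\psi').
\end{equation}
Put $p=d-\zeta$ and $h_\pm=8R\pm\tilde\zeta$, and define
\[
y_-=h_-+\psi(p-h_-)-R,\qquad y_+=-h_+-\psi(-p-h_+)+R .
\]
We have $v(t)=|U_t|+o(1)$ uniformly as $\e\downarrow0$, so $y$ exists on $[0,T]$ for small $\e$. Since $y_-\le p-R$ and $y_+\ge p+R$, the inequalities $y_-<y<y_+$ hold at $t=0$ for small $\e$. We claim that they hold on $[0,T]$.

\emph{Step 2: the multiplier.} Let $\eta=\xi-\zeta$. At any time when $y_-\le y\le y_+$, we have
\begin{equation}\label{eq:sandwich}
\min(d,7R)-R+\eta\le z\le\max(d,-7R)+R+\eta .
\end{equation}
If $\eta\ge2R$, then $z\ge r/2$ on $\{d\ge-r/2\}$. This set contains $U_t$ and a ball of radius $r/4$ disjoint from $U_t$. For small $\e$ this contradicts $\int\chi^\e=|U_t|+o(1)$. The case $\eta\le-2R$ is symmetric. Hence $|\eta|<2R$.

\emph{Step 3: no contact.} Suppose that the claim first fails at a time $t_1$, say with $y=y_-$ at a point $x_1\in\bar D$. Contact with $y_+$ is treated symmetrically.

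We may assume that $p\ge h_-$ at $(t_1,x_1)$. Otherwise there is a unit speed path in $\bar D$ from $x_1$ to $\{p=h_-\}$ along which $d$ increases at unit rate: go straight to the nearest point of $\ga_{t_1}$ if $d<0$, and then follow $\na d$. Along this path $y_-=p-R$ and $|\na y|\le1$, so the contact persists to its end point.

At the contact point, Step 2 now gives $z\ge h_--R+\xi\ge4R$. By \eqref{eq:profile}, $b_\e\ge c/\e$ there for small $\e$. Where $d\ge10R$ the function $y_-$ is constant in $x$, so $y_-$ is $C^{1,2}$ near $(t_1,x_1)$. At this point,
\[
\partial_ty\le\partial_ty_-,\qquad\na y=\na y_-,\qquad\De y\ge\De y_- .
\]
These relations also hold if $x_1\in\partial D$, because there $y_-$ is locally constant in $x$ and $\partial_\nu y=0$. We insert them in \eqref{eq:y}, with the convention that terms containing the factor $\psi'$ are absent where $d\ge10R$. This gives
\[
\psi''+\frac c\e(1-\psi')\le(1-\psi')h_-'+\psi'(\partial_tp-\De d)-MR\le(1-\psi')h_-'-2R .
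\]
By \eqref{eq:psi}, this is impossible once $c/\e>C_r+\sup|h_-'|$. The claim is proved.

By \eqref{eq:sandwich} and Step 2, $\pm z\ge r$ on $\{\pm d\ge4R(T)\}$ for all small $\e$. Hence $u^\e=m(z/\e)\to\pm1$ uniformly on these sets. Since $r$ is arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHL} X. Chen, D. Hilhorst and E. Logak, Mass conserving Allen-Cahn equation and volume preserving mean curvature flow, Interfaces Free Bound. 12 (2010).

\bibitem{DHR} N. Dabrock, M. Hofmanov\'a and M. R\"oger, Existence of martingale solutions and large-time behavior for a stochastic mean curvature flow of graphs, arXiv:1903.04785.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, Physica D 240 (2011).

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992).

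\bibitem{F99} T. Funaki, Singular limit for stochastic reaction-diffusion equation and generation of random interfaces, Acta Math. Sin. (Engl. Ser.) 15 (1999).

\bibitem{FY} T. Funaki and S. Yokoyama, Sharp interface limit for stochastically perturbed mass conserving Allen-Cahn equation, Ann. Probab. 47 (2019); arXiv:1610.01263.

\bibitem{Go} D. Golovaty, The volume-preserving motion by mean curvature as an asymptotic limit of reaction-diffusion equations, Quart. Appl. Math. 55 (1997).

\bibitem{HRR} M. Hofmanov\'a, M. R\"oger and M. von Renesse, Weak solutions for a stochastic mean curvature flow of two-dimensional graphs, Probab. Theory Related Fields 168 (2017).

\bibitem{Hu} J. E. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, Indiana Univ. Math. J. 35 (1986).

\bibitem{Il} T. Ilmanen, Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature, J. Differential Geom. 38 (1993).

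\bibitem{KL} M. Kroemer and T. Laux, Quantitative convergence of the nonlocal Allen-Cahn equation to volume-preserving mean curvature flow, arXiv:2309.12409.

\bibitem{LaS} T. Laux and T. M. Simon, Convergence of the Allen-Cahn equation to multiphase mean curvature flow, Comm. Pure Appl. Math. 71 (2018).

\bibitem{LS} P.-L. Lions and P. E. Souganidis, The asymptotics of stochastically perturbed reaction-diffusion equations and front propagation, arXiv:1909.05673.

\bibitem{LuS} S. Luckhaus and T. Sturzenhecker, Implicit time discretization for the mean curvature flow equation, Calc. Var. Partial Differential Equations 3 (1995).

\bibitem{MS} U. F. Mayer and G. Simonett, Self-intersections for the surface diffusion and the volume-preserving mean curvature flow, Differential Integral Equations 13 (2000).

\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. 98 (1987).

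\bibitem{MSS} L. Mugnai, C. Seis and E. Spadaro, Global solutions to the volume-preserving mean-curvature flow, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{RW} M. R\"oger and H. Weber, Tightness for a stochastic Allen-Cahn equation, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013).

\bibitem{RS} J. Rubinstein and P. Sternberg, Nonlocal reaction-diffusion equations and nucleation, IMA J. Appl. Math. 48 (1992).

\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal. 141 (1998).

\bibitem{Ta1} K. Takasao, Existence of weak solution for volume preserving mean curvature flow via phase field method, Indiana Univ. Math. J. 66 (2017).

\bibitem{Ta2} K. Takasao, Existence of weak solution to volume preserving mean curvature flow in higher dimensions, arXiv:2201.10850.

\bibitem{To} Y. Tonegawa, On stable critical points for a singular perturbation problem, Comm. Anal. Geom. 13 (2005).

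\bibitem{We} H. Weber, On the short time asymptotic of the stochastic Allen-Cahn equation, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010).

\bibitem{WZ} Z. Wu and A. Zhang, Mean curvature flow with thermal fluctuations in dimensions two and higher, arXiv:2611.13703.

\bibitem{XZ} W. Xu and S. Zhou, Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for the stochastic Allen-Cahn equation with nonlinear diffusion, arXiv:2608.11695.

\bibitem{Y} N. K. Yip, Stochastic motion by mean curvature, Arch. Rational Mech. Anal. 144 (1998).

\end{thebibliography}

\end{document}
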